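\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\epsi}{\varepsilon}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\cmp}{\trianglelefteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The Mallows measure and stationary random orders]
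{The two-sided Mallows measure and the stationary random orders of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gnedin and Olshanski characterized the Mallows measure on permutations of $\Z$
by $q$-exchangeability, which is the detailed balance condition for a process
of biased adjacent transpositions. We drop detailed balance, as well as any
condition on the support, and find all stationary measures of this process on
the space of total orders of $\Z$. The extreme ones are indexed by the open
subsets of $(0,1)$, and the Mallows measure corresponds to the whole interval.
Shift invariance is not assumed; it is part of the conclusion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The Mallows measure \cite{Mallows} gives a permutation $\si$ of $\{1,\dots,n\}$
probability proportional to $q^{\inv(\si)}$, where $\inv(\si)$ counts the
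inversions. It is the equilibrium of the following \emph{sorting process}:
every two neighbouring letters of the permutation word are put in increasing
order at rate $1$, and in decreasing order at rate $q$. The process is also
known as biased card shuffling, as the multi-species asymmetric simple
exclusion process (ASEP), and as a random walk on the Hecke algebra; see
\cite{DR}, \cite{BBHM}, \cite{Bufetov}.

Gnedin and Olshanski extended the measure to permutations of $\mathbb N$ in
\cite{GO1} and of $\Z$ in \cite{GO2}. The main result of the second paper,
Theorem 3.3, states that for $0<q<1$ the balanced permutations of $\Z$ carry a
unique $q$-exchangeable probability measure $\Q$. Uniqueness is proved there on
a larger space, the compact space of all total orders of $\Z$. Now
$q$-exchangeability is precisely detailed balance for the sorting process (see
\cite{BC}), and the process makes sense on orders, since it only compares
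letters. So the result of \cite{GO2} describes the \emph{reversible} measures
of the sorting process on orders.

In this paper we describe all of its \emph{stationary} measures. The extreme
ones form a family $\mu_U$ indexed by the open sets $U\subset(0,1)$. To obtain
$\mu_U$, take the stationary multi-species ASEP with types uniform on $(0,1)$,
merge the types within each component of $U$, and break all ties by independent
Mallows orders. The choice $U=(0,1)$ returns $\Q$. In particular, every
stationary measure is shift invariant, and in the presence of stationarity the
whole system of $q$-exchangeability relations can be replaced by one scalar
equation. The same parameter space occurs in Gnedin's representation of
composition structures \cite{Gnedin}.

Earlier results on stationary measures concern words whose letters carry
numerical labels. Liggett \cite{Liggett} found all stationary measures for two
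letters. The shift-invariant ones for more letters were studied in \cite{FKS},
\cite{FM}, \cite{AAV} and \cite{Martin}; see also \cite{ACG}. With labels one
can look at the letters below a given threshold and apply Liggett's theorem. An
order has no given thresholds, and this leaves room for a new kind of
equilibrium. Informally, two streams of letters, each in Mallows order, might
travel in the same direction at different speeds and merge into one stream as
they pass the origin. The conservation laws do not forbid this. Most of our
work goes into showing that the noise does: the point where the streams merge
cannot stay in place.

Several ideas in the proof are borrowed. The counting of discrepancies follows
\cite{Liggett}. The preservation of Mallows orders inside a class of particles
is the Mallows coloring of Borodin and Bufetov \cite{BB}, and comparison with
blocking measures goes back to \cite{BBHM} and \cite{BS}. Lemma \ref{slow} is a
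version of the theorem of Mountford \cite{Mountford} and Ram\'irez and Varadhan
\cite{RV}. Dunlap and Sorensen \cite{DS} excluded V-shaped stationary solutions
of the KPZ equation by showing that a shock location is not tight, and Ferrari
and Nejjar \cite{FN} found three independent contributions to the fluctuations
where two shocks of the totally asymmetric process merge. Our Lemma
\ref{triple} is in the spirit of these two papers, but uses no exact formulas.

\section{Preliminaries on orders and sorting}\label{s2}

We fix $0\le q<1$ until Section \ref{s7}. Let $\Ord$ be the set of strict total
orders on $\Z$. It is compact in the topology of stabilization on finite sets.
We picture $\pi\in\Ord$ as a row of distinct letters, one at each site, and
write $x\prec y$ if the letter at $x$ is smaller than the letter at $y$. A
permutation $\si$ induces the order in which $x\prec y$ means $\si(x)<\si(y)$.
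An \emph{inversion} is a pair $x<y$ with $y\prec x$. We write $\pi\le\pi'$ if
every inversion of $\pi$ is an inversion of $\pi'$; this is the weak Bruhat
order. A \emph{cut} of $\pi$ is a subset of $\Z$ which is an initial segment for
$\prec$. Any two cuts of $\pi$ are nested. Examples are
$$
\zeta_x=\{y:y\preceq x\},\qquad \zeta_x^-=\{y:y\prec x\}.
$$

We use the following facts from \cite[Theorem 3.3, Lemma 3.9, Proposition
4.1]{GO2}. Every interval of $\Z$ carries a unique random order whose
restriction to each finite subinterval has probabilities proportional to
$q^{\inv}$. In this \emph{Mallows order} every site belongs to finitely many
inversions almost surely. On $\Z$ it is the order induced by $\Q$. For $q=0$ it
is the natural order. We transfer the Mallows order to any subset of $\Z$ by an
increasing bijection with an interval.

The bond $x$ joins the sites $x$ and $x+1$. Each bond carries two Poisson
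processes on the time axis $\R$, all independent: \emph{ascending marks} of
rate $1$ and \emph{descending marks} of rate $q$. A mark puts the two letters
of its bond in increasing, respectively decreasing, order. During a time
interval $(s,t]$ the bonds without marks split $\Z$ into finite blocks. The
marks therefore define a continuous map $\Phi_{s,t}:\Ord\to\Ord$, the
\emph{flow}, and a Feller semigroup $P_t$. The probability that $k$ given
consecutive bonds receive marks one after another within time $t$ is at most
\begin{equation}\label{speed}
(2t)^k/k!\le e^{-k}\qquad\text{if } k\ge 15t.
\end{equation}
This bounds the speed at which information travels. In particular, the flow is
locally the limit of the flows which use finitely many bonds.

A \emph{solution} is a family $(\pi_t)_{t\in\R}$ with $\pi_t=\Phi_{s,t}\pi_s$
for $s<t$. A random solution is called \emph{stationary} if it is stationary in
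time jointly with the marks, and the marks after time $s$ are independent of
the $\si$-algebra $\F_s$ generated by the orders and marks up to time $s$.
Every stationary measure of $P_t$ is the law of $\pi_0$ for a stationary
solution.

The flow acts in the same way on real-valued words, and on sets
$\xi\subset\Z$, whose elements we regard as the small letters. On sets it is the
ASEP with jumps to the left at rate $1$ and to the right at rate $q$. It
preserves inclusion, and maps the cuts of $\pi$ bijectively onto the cuts of
$\Phi_{s,t}\pi$. Let $\nu_\rho$ be the Bernoulli product measure of density
$\rho$, and put
$$
J(\rho)=(1-q)\rho(1-\rho),\qquad v(\rho)=-J'(\rho)=(1-q)(2\rho-1).
$$
We need two classical theorems.

\begin{itemize}
\item[(A)] \cite{Liggett} Every stationary law of the ASEP is a mixture of the
measures $\nu_\rho$, $0\le\rho\le1$, and of blocking measures. The latter are
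carried by the sets which differ from $\{x\le0\}$ at finitely many sites.
\item[(B)] \cite{AV}, \cite{BF} For $0<\rho<1$, the law of
$\Phi_{0,t}\{x:x>-v(\rho)t\}$ tends to $\nu_\rho$ as $t\to\infty$.
\end{itemize}

A \emph{height} of a set $\xi$ is a function $h_\xi:\Z\to\Z$ with
$h_\xi(x)-h_\xi(x-1)=\mathbf 1(x\in\xi)$. The flow lifts to heights. An
ascending mark at the bond $x$ replaces $h(x)$ by $\min(h(x-1)+1,h(x+1))$, and
a descending mark replaces it by $\max(h(x-1),h(x+1)-1)$. Hence the flow
preserves inequalities between heights and commutes with adding constants. We
write $h(x,t)$ for the evolved height.

Let $\alpha(\xi)$ and $\beta(\xi)$ be the upper densities of $\xi$ at $+\infty$
and at $-\infty$. In bounded time a height changes by $o(|x|)$, so the flow
conserves both densities, almost surely for all $\xi$ at once. It therefore
conserves the open set
\begin{equation}\label{V}
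V(\pi)=\bigcup_{x\in\Z}\bigl(\alpha(\zeta_x),\beta(\zeta_x)\bigr),
\end{equation}
where $(\alpha,\beta)$ is empty for $\alpha\ge\beta$.

Finally, write $\zeta\cmp\xi$ if no element of $\xi\setminus\zeta$ lies to the
left of an element of $\zeta\setminus\xi$. This means that the nonzero values
of $\mathbf 1_\zeta-\mathbf 1_\xi$ have the signs $+\cdots+-\cdots-$, where
either group may be empty.

\begin{lemma}\label{mono}
We have $\pi\le\pi'$ if and only if $\zeta\cmp\xi$ for all cuts $\zeta$ of
$\pi$ and $\xi$ of $\pi'$. The flow preserves the relation $\cmp$, and hence
the relation $\le$.
\end{lemma}

\begin{proof}
If $x<y$, $x\in\xi\setminus\zeta$ and $y\in\zeta\setminus\xi$, then $(x,y)$ is
an inversion of $\pi$ but not of $\pi'$. Conversely, given such a pair, take
the cut $\zeta_y$ of $\pi$ and the cut $\zeta_x$ of $\pi'$. A mark either
leaves the sequence of nonzero values of $\mathbf 1_\zeta-\mathbf 1_\xi$
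unchanged, or deletes two neighbouring values of opposite signs.
\end{proof}

\section{Stationarity and the tie-breaking construction}\label{s3}

We start with the most disordered solution.

\begin{proposition}\label{top}
There is a stationary solution $\pi^{\max}$, a shift-equivariant function of
the past marks, such that $\pi_t\le\pi_t^{\max}$ for every solution $\pi$.
Almost surely each cut $\zeta_x$ of $\pi^{\max}_t$ has the same density
$u_t(x)\in(0,1)$ at both ends. The word $u_t$ evolves by the flow, and
$$
\eta^\rho_t=\{x:u_t(x)\le\rho\}
$$
is a cut of $\pi_t^{\max}$ with law $\nu_\rho$.
\end{proposition}

\begin{proof}
The reverse $\pi^{\rm rev}$ of the natural order is the greatest element of
$\Ord$. By Lemma \ref{mono}, $\Phi_{s,t}\pi^{\rm rev}$ decreases as
$s\to-\infty$. Its limit $\pi_t^{\max}$ is a solution which dominates all
others.

The half-lines $\{x>-v(\rho)T\}$, for rational $\rho\in(0,1)$, are cuts of
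$\pi^{\rm rev}$. Apply $\Phi_{-T,0}$ to them and to $\pi^{\rm rev}$, and take a
limit point of the joint law as $T\to\infty$. By (B) we obtain $\pi_0^{\max}$
together with increasing cuts $\xi^\rho$ of laws $\nu_\rho$. Put
$u_0(x)=\inf\{\rho:x\in\xi^\rho\}$. If $\rho<u_0(x)<\rho'$, then
$\xi^\rho\subset\zeta_x\subset\xi^{\rho'}$. So $u_0(x)$ is the density of
$\zeta_x$ at both ends. Thus $u_0$ is a function of $\pi^{\max}_0$ and is
nondecreasing along this order, and $\{u_0\le\rho\}$ has law $\nu_\rho$. As
densities are conserved, each letter keeps its value of $u$.
\end{proof}

We call $u_t(x)$ the \emph{level} of the site $x$, and often omit $t$. Each
level is uniform on $(0,1)$, and almost surely $\eta^\rho$ has density $\rho$ at
both ends for all $\rho$. The law of $u$ is the stationary measure with a
continuum of types studied in \cite{AAV} for $q=0$ and in \cite{Martin} for
all $q<1$, where it is sampled by queues. We shall not use this identification.

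Let $\U$ be the set of open subsets of $(0,1)$. It is compact for the Hausdorff
distance between the complements in $[0,1]$. For $U\in\U$, let $\varphi_U$ send
each component of $U$ to its midpoint and fix the points outside $U$. The sets
of sites on which $\varphi_U(u)$ is constant are the \emph{$U$-classes}. An
order \emph{refines} a word $w$ if $w(x)<w(y)$ implies $x\prec y$.

\begin{definition}\label{defmu}
The measure $\mu_U$ is the law of the order which refines $\varphi_U(u)$ and
which, given this word, restricts to independent Mallows orders on the
$U$-classes.
\end{definition}

Thus $\mu_{(0,1)}$ is the Mallows order on $\Z$. Ties have to be broken even
for $U=\varnothing$, because $u$ has repeated values \cite{Martin}.

\begin{theorem}\label{main}
Let $0\le q<1$. A probability measure $\mu$ on $\Ord$ is stationary for the
sorting process if and only if
$$
\mu=\int_{\U}\mu_U\,\theta(dU)
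$$
for a probability measure $\theta$ on $\U$. The measure $\theta$ is unique: it
is the law of $V(\pi)$ under $\mu$. The map $U\mapsto\mu_U$ is a homeomorphism
of $\U$ onto the set of extreme stationary measures.
\end{theorem}

We first record three consequences. Their proofs are in Section \ref{s7}.

\begin{corollary}\label{cor1}
Every stationary measure on $\Ord$ is shift invariant. For arbitrary initial
laws $\mu_n$ and times $t_n\to\infty$, every limit point of $\mu_nP_{t_n}$ is a
mixture of the measures $\mu_U$.
\end{corollary}

\begin{corollary}\label{cor2}
For a stationary measure $\mu$ on $\Ord$ the following are equivalent:
{\rm(i)} $\mu$ is the law of the Mallows order; {\rm(ii)} the order is almost
surely isomorphic to $(\Z,<)$; {\rm(iii)} $\mu(1\prec0)=q/(1+q)$.
\end{corollary}

On the group $\Sym$ of permutations of $\Z$ one can sort adjacent positions, as
above, or adjacent values, that is, run the process on $\si^{-1}$. Let
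$\Q^{(b)}$, $b\in\Z$, be the translate of $\Q$ with balance $b$, as in
\cite{GO2}.

\begin{corollary}\label{cor3}
A probability measure on $\Sym$ is stationary for either of these two processes
if and only if it is a mixture of the $\Q^{(b)}$. In particular, $\Q$ is the
only stationary probability measure on the balanced permutations.
\end{corollary}

The last corollary recovers the uniqueness statements of \cite[Theorem 3.3,
Corollary 3.6]{GO2}. It lies much less deep than the theorem, since the values
of a permutation provide thresholds to which (A) applies.

The plan of the proof is as follows. We check below that the measures $\mu_U$
are stationary. In Section \ref{s4} we construct the smallest solution $\pi^U$
which refines $\varphi_U(u)$, and show that a stationary solution with $V=U$
lies above it. The reverse inequality is reduced to Proposition \ref{key},
which excludes the merging streams of the introduction. That proposition is
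proved in Section \ref{s6} from the estimates of Section \ref{s5}.

\begin{lemma}\label{easy}
The measure $\mu_U$ is stationary and shift invariant, is carried by $\{V=U\}$,
and depends continuously on $U$.
\end{lemma}

\begin{proof}
The word $w=\varphi_U(u)$ evolves by the flow and is stationary in space and
time. Describe an order refining $w$ by $w$ and by the orders inside the
classes. A mark at a bond with $w(x)\ne w(x+1)$ acts on $w$ alone. A mark at a
bond with $w(x)=w(x+1)$ leaves $w$ unchanged and acts on one of the inner
orders, and the two kinds of marks together are reversible for the Mallows
order. So the operation of breaking ties intertwines the generators of each
bond on words and on orders. It then intertwines the semigroups, first for
finitely many bonds and then by \eqref{speed} for all. This proves
stationarity; cf.\ \cite{BB}.

If $u(x)\notin U$, then $\zeta_x$ has density $u(x)$ at both ends. Let $u(x)$
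lie in a component $(A,B)$. As $x$ has finitely many inversions inside its
class, $\zeta_x$ agrees with $\eta^B$ far to the left and with $\eta^A$ far to
the right. Every component contains some $u(x)$, so $V=U$.

The restriction of $\mu_U$ to a finite interval depends only on the pattern of
equalities and inequalities of $\varphi_U(u)$ there. Almost surely no level is
an endpoint of a component of $U$. Then, for $u(x)<u(y)$, either
$[u(x),u(y)]\subset U$ or $(u(x),u(y))\not\subset U$. Both conditions are open
in $U$, which gives continuity.
\end{proof}

\section{A construction from the Poisson marks}\label{s4}

Let $\pi^U_{[s]}$ be the order which refines $\varphi_U(u_s)$ and is the
natural order on each class. It is the smallest order refining this word. The
flow preserves refinement, so $\Phi_{s,t}\pi^U_{[s]}$ increases as
$s\to-\infty$. The limit $\pi^U_t$ is a stationary solution and a
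shift-equivariant function of the past marks. It has the following properties.

\begin{itemize}
\item[(P1)] It is the smallest solution which refines $\varphi_U(u_t)$ at all
integer times. If $U\subset U'$, then $\pi^{U'}\le\pi^U$.
\item[(P2)] If $I$ is a component of both $U$ and $U'$, or a single point
outside both, then $\pi^U$ and $\pi^{U'}$ agree on $\{x:u(x)\in I\}$.
\item[(P3)] If $I$ is a component of $U$, then almost surely every site of the
class $\{x:u(x)\in I\}$ has finitely many inversions inside the class.
\end{itemize}

Property (P1) follows from Lemma \ref{mono}. For (P2), note that the cuts
passing through the class are the same in $\pi^U_{[s]}$ and $\pi^{U'}_{[s]}$,
and they determine the order on the class at later times. For (P3), break the
ties at time $s$ by Mallows orders instead. The result dominates
$\pi^U_{[s]}$, and by the proof of Lemma \ref{easy} its classes are again in
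Mallows order at time $t$. This bounds the inversions uniformly in $s$.

\begin{lemma}\label{flux}
Let $\pi\le\pi'$ be solutions which are shift- and time-equivariant functions
of the past marks. Let $p_k$ be the probability that $\pi_0$ and $\pi_0'$ order
the sites $0$ and $k$ differently. If $p_1=0$, or if $p_1+\dots+p_n=o(n)$, then
$\pi=\pi'$ almost surely.
\end{lemma}

\begin{proof}
Call a pair of sites discrepant if it is ordered differently. The number $N$ of
discrepant pairs in $[1,n]$ is the difference of the two inversion numbers. A
mark at an inner bond lowers $N$ by one if the sites of the bond are
discrepant, and otherwise leaves $N$ unchanged. A mark at the bond $n$ can make
$(z,n)$ discrepant only if $(z,n)$ or $(z,n+1)$ was discrepant before, and
similarly at the bond $0$. By stationarity,
$$
(n-1)p_1\le2(p_2+\dots+p_n).
$$
So the second hypothesis implies the first.

Suppose that $N>0$ with positive probability. A sequence of ascending marks
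which sorts $[1,n]$ brings $N$ to zero. Some initial part of this sequence
therefore produces a discrepant bond. With positive probability these are
exactly the marks which touch $[1,n]$ in a unit of time. Hence $p_1>0$.
\end{proof}

\begin{lemma}\label{limits}
Almost surely $\pi^\varnothing=\pi^{\max}$, and $\pi^{(a,b)}$ decreases to
$\pi^{(A,B)}$ as $a\downarrow A$ and $b\uparrow B$.
\end{lemma}

\begin{proof}
In both cases it suffices, by Lemma \ref{flux} and bounded convergence, to show
that the sites $k$ discrepant with $0$ have density zero. In the first case
they satisfy $u(k)=u(0)$, which defines a set of density zero. In the second
case, either $u(k)=u(0)$ or both levels lie in $(A,B)$. In the latter situation
take $(a,b)$ containing $u(0)$. By (P3), all but finitely many discrepant $k$
have $u(k)\in(A,B)\setminus(a,b)$, and the density of such sites is arbitrarily
small.
\end{proof}

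Now let $\pi$ be any stationary solution such that $V(\pi_0)=U$ almost surely,
where $U\in\U$ is fixed. Since $\pi\le\pi^{\max}$, Lemma \ref{mono} gives
\begin{equation}\label{onesign}
\zeta\cmp\eta^\rho\qquad\text{for all cuts $\zeta$ of $\pi$ and all $\rho$.}
\end{equation}
For each $\rho$, therefore, $\zeta$ contains or is contained in $\eta^\rho$ near
each end of $\Z$. So the densities $\alpha(\zeta)$ and $\beta(\zeta)$ are true
limits. If $\rho<\alpha(\zeta)$, then $\zeta\setminus\eta^\rho$ is unbounded to
the right, and \eqref{onesign} forces $\eta^\rho\subset\zeta$. Arguing likewise
on the left, we get
\begin{equation}\label{sand}
\{u<\alpha(\zeta)\}\subset\zeta\subset\{u\le\beta(\zeta)\}.
\end{equation}
Write $\alpha_x,\beta_x$ for the densities of $\zeta_x$. Applying \eqref{sand}
to $\zeta_x^-$ and $\zeta_x$ shows that $\alpha_x\le u(x)\le\beta_x$.

\begin{lemma}\label{lower}
Almost surely, a site $x$ has its level in a component $(A,B)$ of $U$ if and
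only if $\alpha_x=A$ and $\beta_x=B$. Moreover, $\pi^U\le\pi$.
\end{lemma}

\begin{proof}
For rational $r\in(0,1)$, the sets
$$
\{x:\beta_x\le r\}\subset\eta^r\subset\{x:\alpha_x\le r\}
$$
on the left and on the right are cuts of $\pi$, and each evolves as a
stationary ASEP. The inclusions exclude blocking configurations. By (A), each
of these cuts has equal densities at the two ends.

Suppose that $\alpha_x<\beta_y<\beta_x$. For $r\in(\beta_y,\beta_x)$ the left
cut lies between $\zeta_y$ and $\zeta_x$. Its density is then at least
$\beta_y$ and at most $\alpha_x$, a contradiction. The right cut excludes
$\alpha_x<\alpha_y<\beta_x$ in the same way. Consequently, if
$(\alpha_x,\beta_x)$ meets $[\alpha_y,\beta_y]$, the two intervals have the
same endpoints. The nonempty intervals in \eqref{V} are thus the components of
$U$. Almost surely no level is an endpoint of a component, and the first claim
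follows.

If $u(x)<u(y)$ and $y\prec x$, then \eqref{sand} for $\zeta_y$ places both
levels in $[\alpha_y,\beta_y]$, hence in one component. So $\pi$ refines
$\varphi_U(u)$, and (P1) applies.
\end{proof}

\begin{proposition}\label{key}
Let $(A,B)$ be a component of $U$, and let $A<a<b<B$. Almost surely, every
inversion of $\pi_0$ between two sites with levels in $(a,b)$ is an inversion
of $\pi_0^{(a,b)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{key}]
We show that $\pi_0\le\pi_0^U$. Consider an inversion of $\pi_0$. If its sites
lie in different $U$-classes, both orders compare them by their levels. If they
have the same level outside $U$, the pair is an inversion of
$\pi_0^{\max}=\pi_0^\varnothing$, and so of $\pi_0^U$ by (P2). If both levels
lie in a component $(A,B)$, Proposition \ref{key} and Lemma \ref{limits} make
it an inversion of $\pi_0^{(A,B)}$, and so of $\pi_0^U$ by (P2).

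Together with Lemma \ref{lower} this gives $\pi_0=\pi_0^U$. Hence only one
stationary measure is carried by $\{V=U\}$. By Lemma \ref{easy} it is $\mu_U$.

Disintegrate an arbitrary stationary measure with respect to $V$. As $V$ is
conserved, almost all conditional measures are stationary, and so they are the
$\mu_U$. This gives the representation and identifies $\theta$. It follows that
the extreme stationary measures are exactly the $\mu_U$. The map
$U\mapsto\mu_U$ is continuous and injective on a compact space.
\end{proof}

\section{The fluctuations of heights}\label{s5}

This section concerns the ASEP only. Initial data may be random, but are always
independent of the later marks. The letters $C$ and $c$ denote positive
constants, which do not depend on the initial data.

The flow does not commute with taking the minimum of two heights. For nested
sets the error is controlled by the law $\PP(\la)\propto q^{|\la|}$ on Young
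diagrams, the same law which enters the interlacing construction of
\cite{GO2}. The size $|\la|$ has an exponential tail under $\PP$.

\begin{lemma}\label{min}
At time $0$, let $h,h'$ be fixed heights of sets $\xi\subset\xi'$, and let
$g=\min(h,h')$. Let also finitely many further heights be given, each of a set
which is contained in $\xi$ or contains $\xi'$. For every $t>0$ there is, on an
extended probability space, a variable $\Lambda$ distributed as $|\la|$ such
that at time $t$ and at all sites
\begin{equation}\label{mineq}
0\le\min(h,h')-g\le\max(0,\Lambda-|h'-h|).
\end{equation}
It is independent of $h$, $h'$ and the further heights at time $t$.
\end{lemma}

\begin{proof}
The first inequality is monotonicity. The function $j=h'-h$ numbers the sites
of $\xi'\setminus\xi$ from left to right. Let $d_\la(k)$ be the number of boxes
on the $k$th diagonal of $\la$. Then $f_\la(k)=\min(0,k)-d_\la(k)$ is a height,
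and
$$
g_\la=h+f_\la\circ j=\min(h,h')-d_\la\circ j
$$
is a height of a set between $\xi$ and $\xi'$.

The flow preserves this form. A mark at a bond with both sites in
$\xi'\setminus\xi$ changes none of the given heights other than $g$. It acts on
$f_\la$ by the usual rule: an ascending mark removes a box from one diagonal if
possible, and a descending mark adds one if possible. The rates $1$ and $q$
make this reversible for $\PP$. Any other mark acts on the given heights and
leaves $\la$ unchanged.

Start with an independent $\la$ of law $\PP$. As in Lemma \ref{easy}, the
diagram at time $t$ still has law $\PP$ and is independent of $h$, $h'$ and the
further heights. We have $g\ge g_\la$ initially, and hence at time $t$. Finally,
$d=d_\la(k)>0$ implies $|\la|\ge d(d+|k|)\ge d+|k|$.
\end{proof}

\begin{lemma}\label{lln}
Let $h^\rho$ be the height of $\eta^\rho$ with $h^\rho(0,0)=0$. For $t\ge1$,
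the variable $h^\rho(y,t)$ has mean $\rho y+J(\rho)t$ and variance at most
$C(t+|y|)$.
\end{lemma}

\begin{proof}
The mean comes from the Bernoulli law of $\eta^\rho$. Average the height over
$n=\lceil t\rceil$ consecutive sites. The increment of this average over
$[0,t]$ is a martingale of variance at most $2t/n$, plus the time integral of a
mean of $n$ bounded one-dependent variables. The integral has variance
$O(t^2/n)$. Passing from the average to a single site, at times $0$ and $t$,
introduces errors of variance $O(n+|y|)$.
\end{proof}

The next two lemmas say that, in a subset of $\eta^\rho$, information travels
to the right at speed at most $v(\rho)$. We need this simultaneously for all
sets of a \emph{chain}, by which we mean a countable family of nested sets.

\begin{lemma}\label{front}
Let $0<\rho<1$ and $w>v(\rho)$. At time $0$, let $\CC$ be a chain of subsets of
$\eta^\rho$. For $\xi\in\CC$ put $\xi^+=\xi\cap(0,\infty)$, and let
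$h_{\xi^+}=h_\xi$ on $[0,\infty)$. For $t\ge1$, with probability at least
$1-C/t$,
$$
h_\xi(y,t)=h_{\xi^+}(y,t)\qquad\text{for all $\xi\in\CC$ and all $y\ge wt-1$.}
$$
\end{lemma}

\begin{proof}
Let all heights vanish at $(0,0)$. The difference $h_{\xi^+}-h_\xi$ is
nonnegative and nonincreasing in $y$, so it suffices to treat
$y=\lceil wt-1\rceil$. Choose $\rho'\in(\rho,1)$ with $v(\rho')<w$. By Lemma
\ref{lln}, the mean of $(h^{\rho'}-h^\rho)(y,t)$ is
$$
(\rho'-\rho)\bigl(y-v(\tfrac{\rho+\rho'}2)\,t\bigr).
$$
Hence this difference exceeds $2ct$ with probability at least $1-C/t$, for some
$c>0$.

Fix $\xi$, and let $g$ start from $\min(h^{\rho'},h_{\xi^+})$. Initially, and so
at all times, $g\le h_\xi\le h_{\xi^+}$ and $g\le h^\rho$. Apply Lemma \ref{min}
to $\xi^+\subset\eta^{\rho'}$. On the above event, if $\Lambda\le ct$, then at
$(y,t)$
$$
\min(h^{\rho'},h_{\xi^+})\le h^\rho+\Lambda<h^{\rho'}-\Lambda.
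$$
Thus $h^{\rho'}-h_{\xi^+}>\Lambda$, and \eqref{mineq} gives $g=h_{\xi^+}$. It
follows that $h_\xi=h_{\xi^+}$ at $(y,t)$.

By \eqref{speed}, outside an event of probability $Ce^{-t}$, the values of
$h_\xi$ and $h_{\xi^+}$ at $(y,t)$ depend only on the intersection of $\xi$
with a fixed window of $O(t)$ sites. A chain has $O(t)$ such intersections.
Choose a representative for each, and sum the exponentially small
probabilities of $\Lambda>ct$.
\end{proof}

\begin{lemma}\label{local}
Let $0<\rho<1$ and $w>v(\rho)$. At time $-T$, let $\CC$ be a chain of subsets
of $\eta^\rho$. Evolve their heights by two systems of marks on $(-T,0]$. Assume
that each system has the standard law and is independent of the initial data,
and that the two coincide at the bonds $x$ and times $-t$ with $x>-wt$. Then
the supremum over $\CC$ of the distance between the two values of $h_\xi(0,0)$
is tight as $T$ varies.

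The same holds if the sets contain $\eta^\rho$, $w<v(\rho)$, and the marks
coincide for $x<-wt$.
\end{lemma}

\begin{proof}
Choose $w'\in(v(\rho),w)$ and $\delta\in(0,1)$ such that
$w-w'\ge(16+|w|+|w'|)\delta$. Put $t_k=(1-\delta)^kT$ and
$x_k=\lceil-w't_k\rceil$. Let $E_k$ be the event that, at time $-t_k$, the two
evolutions of $h_\xi$ agree on $[x_k,\infty)$ for all $\xi\in\CC$. The event
$E_0$ is certain.

Put $\tau=\delta t_k$, and suppose $\tau\ge1$. At time $-t_k$ delete from every
set the sites up to $x_k$, in both systems. Note that
$x_{k+1}\ge x_k+w'\tau-1$. By Lemma \ref{front}, applied to each system
separately, the deletion has no effect on $[x_{k+1},\infty)$ at time
$-t_{k+1}$, except with probability $C/t_k$. On $E_k$ the truncated heights are
the same in both systems. During this step the marks differ only at distance at
least $16\tau$ to the left of $x_{k+1}$. So \eqref{speed} gives
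$\Prob(E_k\setminus E_{k+1})\le C/t_k$.

Fix a large $S$ and stop at the first $k$ with $t_k\le S$. Then $E_k$ has
probability at least $1-C/S$. On $E_k$, the two values at $(0,0)$ differ by at
most $|x_k|$ plus the number of marks of both systems at the bond $0$ after
time $-S$. This bound is tight in $T$.

The last assertion follows by reflecting $\Z$ and passing to complements, which
preserves the dynamics and sends $\rho$ to $1-\rho$.
\end{proof}

\begin{lemma}\label{slow}
Let $F$ be a function with $|F|\le1$, either of the order on a fixed finite
interval or of the value $h(0)$ of a height. For $t\ge1$ and $S>0$,
$$
\|P_{t+S}F-P_tF\|_\infty\le CS/\sqrt{\log(1+t)},
$$
where $C$ depends only on the interval.
\end{lemma}

\begin{proof}
We may keep finitely many bonds, as the constants will not depend on their
number. Write the generator as $\mathcal L=\sum_mr_mD_m$. Here $m$ specifies a
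bond and a kind of mark, $r_m$ is its rate, and $D_mf$ is the change of $f$
caused by the mark. Put $\Gamma(f)=\sum_m r_m(D_mf)^2$.

For $0\le s\le t$ we have $\partial_tP_tF=P_{t-s}\mathcal LP_sF$. By
\eqref{speed}, the bonds at distance more than $15s+2$ from the interval
contribute at most $Ce^{-s}$ to $\mathcal LP_sF$. The Cauchy--Schwarz
inequality for the others gives
$$
|\partial_tP_tF|^2\le C(1+s)\,P_{t-s}\Gamma(P_sF)+Ce^{-2s}.
$$
Divide by $1+s$ and integrate over $s\in[0,t]$, using
$$
\int_0^tP_{t-s}\Gamma(P_sF)\,ds=P_t(F^2)-(P_tF)^2\le1.
$$
The result is $|\partial_tP_tF|^2\log(1+t)\le C$.
\end{proof}

\begin{lemma}\label{spread}
Let $0<a<b<1$ and $K>0$. At time $0$, let a height $h$ of a set between
$\eta^a$ and $\eta^b$ and an integer $k$ be given. Then
$\Prob(|h(0,T)-k|\le K)\to0$ as $T\to\infty$, uniformly in these data.
\end{lemma}

\begin{proof}
At time $T$, normalize the heights of $\eta^a$ and $\eta^b$ to agree with $h$
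at the site $0$. Their minimum then lies below $h$. By Lemmas \ref{min} and
\ref{lln}, for every $\epsi>0$ there is $S$, independent of $T$ and of the
data, such that $h(0,T+S)-h(0,T)>2K$ with probability at least $1-\epsi$.
Therefore
$$
\Prob(|h(0,T)-k|\le K)\le\Prob(h(0,T)\le k+K)-\Prob(h(0,T+S)\le k+K)+2\epsi.
$$
Condition on the data and apply Lemma \ref{slow}.
\end{proof}

\section{The sharpness of cuts}\label{s6}

We return to a stationary solution $\pi$ with $V=U$, and fix a component
$(A,B)$ of $U$. A cut passing through its class has density $B$ on the left and
$A$ on the right. We shall show that near every site there is a cut which makes
almost the whole of this transition within a bounded distance, with a bound
that does not depend on the site. Proposition \ref{key} then follows by
counting.

Fix a site $x$ and let $T>0$. Let $\ZZ$ be the chain of the cuts $\zeta_s$ and
$\zeta_s^-$ of $\pi_{-T}$ with $u_{-T}(s)\in(A,B)$, and choose a height for each
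of them. By Lemma \ref{lower}, all these cuts have $\alpha=A$ and $\beta=B$.
So for $\zeta\in\ZZ$ and $\rho\in(A,B)$, both $\zeta\setminus\eta^\rho$ and
$\eta^\rho\setminus\zeta$ are nonempty, and by \eqref{onesign} the first set
lies to the left of the second. Put $y_\rho=\max(\zeta\setminus\eta^\rho)$.

For a set $D$, write $|D|_{\le y}$ and $|D|_{>y}$ for the numbers of its
elements on the two sides of $y$. For $A<a<b<B$, define at time $-T$
\begin{align*}
L_b(y)&=h_\zeta(y)+|\eta^b\setminus\zeta|_{\le y},\\
M_{a,b}(y)&=h_\zeta(y)+|\eta^a\setminus\zeta|_{\le y}
+|\zeta\setminus\eta^b|_{>y},\\
R_a(y)&=h_\zeta(y)+|\zeta\setminus\eta^a|_{>y}.
\end{align*}
These are finite, and are heights of the nested sets
$$
\zeta\cup\eta^b\ \supset\ (\zeta\cup\eta^a)\cap\eta^b\ \supset\ \zeta\cap\eta^a.
$$
They agree with $h_\zeta$ for $y\le y_b$, for $y_b\le y\le y_a$, and for
$y\ge y_a$, respectively. Hence
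\begin{equation}\label{three}
h_\zeta=\min(L_b,M_{a,b},R_a)\qquad\text{at time $-T$.}
\end{equation}

From then on the three heights evolve by the flow. At all times, the set of
$L_b$ contains $\eta^b$, the set of $R_a$ is contained in $\eta^a$, and the set
of $M_{a,b}$ lies between $\eta^a$ and $\eta^b$. Also, for $a_0\le a$ and
$b_0\ge b$ in $(A,B)$,
\begin{equation}\label{order}
h_\zeta\le L_b\le L_{b_0},\qquad h_\zeta\le R_a\le R_{a_0},\qquad
h_\zeta\le M_{a,b}.
\end{equation}

\begin{lemma}\label{compare}
Let $\zeta\subset\zeta'$ belong to $\ZZ$, put $D=\zeta'\setminus\zeta$, and let
$\Delta$ denote the increment from $\zeta$ to $\zeta'$. There are constants
$c_a,c_b$, determined at time $-T$, with
$c_a-c_b=|D\cap(\eta^b\setminus\eta^a)|$, such that at all sites and times, and
whatever the marks,
$$
\Delta L_{b_0}\le c_b\le\Delta M_{a,b}\le c_a\le\Delta R_{a_0}
\qquad(a_0\le a,\ b_0\ge b).
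$$
If $D$ is a single site, then $\Delta(R_a-L_b)\le1$.
\end{lemma}

\begin{proof}
At time $-T$ the finite quantity
$$
c_\rho=\Delta h(y)+|D\setminus\eta^\rho|_{>y}-|D\cap\eta^\rho|_{\le y}
$$
does not depend on $y$, and $c_a-c_b$ is as stated. The inequalities at time
$-T$ are read off from
\begin{gather*}
\Delta L_{b_0}=\Delta h-|D\cap\eta^{b_0}|_{\le y},\qquad
\Delta R_{a_0}=\Delta h+|D\setminus\eta^{a_0}|_{>y},\\
\Delta M_{a,b}=\Delta h-|D\cap\eta^a|_{\le y}+|D\setminus\eta^b|_{>y}.
\end{gather*}
Each inequality compares the difference of two heights with a constant, so the
flow preserves it. If $D=\{s\}$, normalize $\Delta h(y)=\mathbf 1(y\ge s)$. Then
$\Delta L_b$ and $\Delta R_a$ lie between $0$ and $1$, and this too is
preserved.
\end{proof}

We shall need a cut for which $L_b$ and $R_a$ meet at the point $(x,0)$. Its
choice depends on the marks, so Lemma \ref{min} cannot be applied to it
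directly.

\begin{lemma}\label{select}
There is a random $\zeta\in\ZZ$, determined by $\F_{-T}$ and the marks, such
that $R_a-L_b\in\{0,1\}$ at $(x,0)$, and such that
$$
\Lambda^*=\sup_y\bigl(\min(L_b,M_{a,b},R_a)-h_\zeta\bigr)(y,0)
$$
satisfies $\Prob(\Lambda^*>2k)\le2\PP(|\la|>k)$ for all $k$.
\end{lemma}

\begin{proof}
Put $O(\zeta)=(R_a-L_b)(x,0)$. By Lemma \ref{compare}, $O$ is nondecreasing
along $\ZZ$. It is unbounded in both directions, because every $\zeta\in\ZZ$
contains infinitely many sites of $\eta^b\setminus\eta^a$ and omits infinitely
many.

Take $\zeta'\subset\zeta''$ in $\ZZ$ with $O(\zeta')\le0<O(\zeta'')$. For the
cuts between them, $O(\zeta)$ depends only on the intersection of $\zeta$ with
one finite window. Indeed, the flow acts on finite blocks, the set
$\eta^b\setminus\zeta'$ is bounded to the left, and $\zeta''\setminus\eta^a$ is
bounded to the right. Pass through the sites of $\zeta''\setminus\zeta'$ in this
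window in the order $\pi_{-T}$. By Lemma \ref{lower} their levels lie in
$(A,B)$, and each raises $O$ by at most one. So there is a site $s$ for which
the event
$$
E_s=\{u_{-T}(s)\in(A,B),\ O(\zeta_s^-)=0,\ O(\zeta_s)=1\}
$$
occurs. It is unique by monotonicity. On $E_s$ choose $\zeta=\zeta_s$ if
$s\in\eta^a_{-T}$, and $\zeta=\zeta_s^-$ otherwise.

Now fix $s$ and condition on $\F_{-T}$, which determines this choice. The event
$E_s$ is a function of four heights at time $0$, namely $L_b$ and $R_a$ for
$\zeta_s^-$ and for $\zeta_s$. By our choice, each of their initial sets is
contained in $\zeta\cap\eta^a$ or contains $\zeta\cup\eta^b$. Let $g$ start from
$\min(L_b,M_{a,b})$, which is a height of $\zeta\cup\eta^a$. By \eqref{three},
$h_\zeta$ starts from $\min(g,R_a)$. Apply Lemma \ref{min} to the pair
$M_{a,b},L_b$ and to the pair $R_a,g$, each time with the four heights as the
further ones. On $E_s$ this bounds $\Lambda^*$ by a sum of two variables, each
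distributed as $|\la|$ and independent of $E_s$. Sum over $s$.
\end{proof}

By choosing the cut we can make two of the three heights meet. The central
point is that no choice makes all three meet.

\begin{lemma}\label{triple}
Let $A<a_0<a<b<b_0<B$ and $K>0$. As $T\to\infty$, the probability tends to zero
that some $\zeta\in\ZZ$ satisfies, at $(x,0)$,
\begin{equation}\label{tie}
R_{a_0}-L_{b_0}\in\{0,1\},\qquad |M_{a,b}-L_{b_0}|\le K.
\end{equation}
\end{lemma}

\begin{proof}
After a translation we may take $x=0$. Abbreviate the three heights to $L,M,R$.
Choose
$$
v(a_0)<w_1<v(a)<v(b)<w_2<v(b_0).
$$
Let $\omega^1$ and $\omega^2$ be independent systems of marks, independent of
$\F_{-T}$. We may realize the actual marks by using $\omega^2$ at the bonds $y$
and times $-t$ with $-w_2t\le y\le-w_1t$, and $\omega^1$ elsewhere.
Superscripts will indicate evolution by $\omega^1$ or $\omega^2$ alone.

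By Lemma \ref{local}, the differences $R-R^1$ and $L-L^1$ at $(0,0)$ are
tight, uniformly over $\ZZ$. So is $M-M^2$: apply the lemma twice, replacing
$\omega^1$ by $\omega^2$ first to the left of the cone and then to the right of
it. Given $\epsi>0$, choose $K'$ which bounds all these differences with
probability at least $1-\epsi$, for every $T$.

Let $\zeta^1$ be the cut given by Lemma \ref{select} for $a_0,b_0$ and the marks
$\omega^1$. Suppose that the bound $K'$ holds and that $\zeta$ satisfies
\eqref{tie}. Then the values of $R^1-L^1$ for $\zeta$ and $\zeta^1$ differ by at
most $2K'+1$. Lemma \ref{compare} holds whatever the marks, so for nested cuts
$$
0\le\Delta(M^2-L^1)\le\Delta(R^1-L^1).
$$
Therefore $|M^2-L^1|\le K+4K'+1$ at $(0,0)$ for the cut $\zeta^1$.

But $\zeta^1$ and its $L^1(0,0)$ are independent of $\omega^2$. By Lemma
\ref{spread}, the probability of the last inequality tends to zero.
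\end{proof}

\begin{lemma}\label{sharp}
Let $A<a'<b'<B$ and $\epsi>0$. There is $n$ such that for every $x\in\Z$, with
probability at least $1-\epsi$, some cut of $\pi_0$ contains $\eta^{b'}$ on
$(-\infty,x-n]$ and is contained in $\eta^{a'}$ on $(x+n,\infty)$.
\end{lemma}

\begin{proof}
Choose $A<a_0<a<a'$ and $b'<b<b_0<B$, and fix $x$. Heights are evaluated at time
$0$, and at the site $x$ unless another site is shown. Tightness refers to
$T\to\infty$.

\smallskip
\emph{Step 1.} Let $\zeta$ be the cut of Lemma \ref{select} for $a_0,b_0$. We
claim that $L_{b_0}-h_\zeta$ is tight. Suppose that
$M_{a_0,b_0}\le L_{b_0}-m$. The difference of two heights changes by at most
one per site, so $M_{a_0,b_0}$ is the smallest of $L_{b_0},M_{a_0,b_0},R_{a_0}$
at the sites $x\pm m$. There it exceeds $h_\zeta$ by at most $\Lambda^*$, while
$h_\zeta\le M_{a_0,b_0}$ at $x$. Hence, at time $0$,
\begin{align*}
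|\zeta\cap(x-m,x]|&\le|\eta^{b_0}\cap(x-m,x]|+\Lambda^*,\\
|\zeta\cap(x,x+m]|&\ge|\eta^{a_0}\cap(x,x+m]|-\Lambda^*.
\end{align*}
Fix a cut $\bar\zeta$ of $\pi_0$, not depending on $T$, with densities $B$ on
the left and $A$ on the right. For large $m$, with probability close to one
uniformly in $T$, the first inequality excludes $\zeta\supset\bar\zeta$ and the
second excludes $\zeta\subset\bar\zeta$. But cuts are nested. So with
probability close to one $M_{a_0,b_0}>L_{b_0}-m$, and then
$h_\zeta\ge L_{b_0}-m-\Lambda^*$. This proves the claim.

By the claim and \eqref{order}, $R_a-L_b$ is tight for this cut, and
$M_{a,b}-L_{b_0}$ is bounded below in probability. By Lemma \ref{triple} the
latter difference tends to $+\infty$ in probability. So does $M_{a,b}-L_b$.

\smallskip
\emph{Step 2.} Now let $\zeta$ be the cut of Lemma \ref{select} for $a,b$. By
Lemma \ref{compare}, passing from the previous cut to this one changes
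$M_{a,b}-L_b$ by no more than it changes $R_a-L_b$, and that change is tight.
So we can choose $T$, depending on $x$, such that $M_{a,b}\ge L_b$ for the new
cut with probability at least $1-\epsi/2$. On this event
$$
h_\zeta\ge L_b-\Lambda^*\ge R_a-1-\Lambda^*
$$
at $x$. Since $h_\zeta\le L_b$ and $h_\zeta\le R_a$ everywhere,
\begin{align*}
|\zeta\cap(x-n,x]|&\ge|\eta^b\cap(x-n,x]|-\Lambda^*,\\
|\zeta\cap(x,x+n]|&\le|\eta^a\cap(x,x+n]|+\Lambda^*+1.
\end{align*}

The tail bound for $\Lambda^*$ depends on neither $x$ nor $T$, and the law of
$u$ is shift invariant. So there is $n$, independent of $x$, such that with
probability at least $1-\epsi$ the set $\zeta\setminus\eta^{b'}$ meets
$(x-n,x]$ and the set $\eta^{a'}\setminus\zeta$ meets $(x,x+n]$. The lemma now
follows from \eqref{onesign}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $\pi'=\pi^{(a,b)}$. Consider a letter of $\pi'$ at a site
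$y\in\eta^b\setminus\eta^a$, and let $\xi$ be the cut $\zeta_y$ of $\pi'$, so
that $\eta^a\subset\xi\subset\eta^b$. Call the letter \emph{good} if
$\zeta\cmp\xi$ for all cuts $\zeta$ of $\pi$, and \emph{bad} otherwise. By Lemma
\ref{mono}, a good letter stays good. If $(y,z)$ is an inversion of $\pi$ and
not of $\pi'$, then the letter at $y$ is bad. So it suffices to show that there
are no bad letters.

Let $f(y)$ be the probability that $y$ holds a bad letter at time $0$. Let
$\kappa(y)$ be the probability that it does and that this letter is good at
time $1$. We claim that for every $\epsi>0$ there is $c>0$ such that
\begin{equation}\label{kill}
\kappa(y)\ge c\,(f(y)-\epsi)\qquad\text{for all }y\in\Z.
\end{equation}

By (P3) and Lemma \ref{sharp}, there is $n$ such that for every $y$ the
following holds with probability at least $1-\epsi$. First, if
$y\in\eta^b\setminus\eta^a$, then $\xi$ agrees with $\eta^b$ on $(-\infty,y-n]$
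and with $\eta^a$ on $(y+n,\infty)$. Second, $\pi_0$ has cuts $\zeta'$ and
$\zeta''$ as in Lemma \ref{sharp}, for the levels $a,b$ and the sites $y-2n$ and
$y+2n$. Put $W=(y-3n,y+3n]$. We show that on this event, sorting $W$ by
ascending marks makes the letter good.

Let $\zeta$ be any cut of $\pi_0$. By \eqref{onesign}, the signs of
$\mathbf 1_\zeta-\mathbf 1_\xi$ have the pattern $+\cdots+-\cdots-$ on each side
of $W$. Suppose there is a minus at a site $z$ to the left of $W$, so that
$z\in\eta^b\setminus\zeta$. By \eqref{onesign}, $\zeta\subset\eta^b=\xi$ on
$(z,y-n]$. Moreover $z\in\zeta'\setminus\zeta$, whence $\zeta\subset\zeta'$ and
$\zeta\subset\eta^a\subset\xi$ on $(y-n,\infty)$. So there is no plus to the
right of $z$, and this remains true after sorting $W$. Symmetrically, using
$\zeta''$, a plus to the right of $W$ has no minus to its left, before or after
sorting. In the remaining case there are only pluses to the left of $W$ and
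only minuses to the right. After sorting, the two sets are nested on $W$, so
only one sign occurs there. In all cases we obtain $\zeta\cmp\xi$.

With a probability $c>0$ depending only on $n$ and $q$, the marks which touch
$W$ during $(0,1]$ form a fixed sequence of ascending marks inside $W$ which
sorts it. They commute with all the other marks of this period. This proves
\eqref{kill}.

The expected number of bad letters in $[-m,m]$ is the same at times $0$ and $1$.
A bad letter can enter this interval only through a mark at one of its two
boundary bonds. Therefore
\begin{equation}\label{balance}
\sum_{|y|\le m}\kappa(y)\le(1+q)\bigl(f(-m-1)+f(m+1)\bigr).
\end{equation}
Thus $\kappa$ is summable, and \eqref{kill} shows that $f(y)\to0$ as
$|y|\to\infty$. Then \eqref{balance} gives $\kappa=0$, and \eqref{kill} gives
$f=0$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Complements}\label{s7}

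\subsection{Proofs of the corollaries.}
Each $\mu_U$ is shift invariant. By Lemma \ref{slow} and the Feller property,
every limit point of $\mu_nP_{t_n}$ is stationary. This proves Corollary
\ref{cor1}.

In Corollary \ref{cor2}, (i) implies (ii) and (iii). Assume (ii). Then all the
cuts $\zeta_x$ differ from each other by finite sets, so they have the same
densities $\alpha,\beta$. By \eqref{sand}, $[\alpha,\beta]$ contains all levels.
Hence $V=(0,1)$, which is (i). Assume (iii). We showed in Section \ref{s4} that
$\pi^U_0$ has law $\mu_U$, and $\pi^{(0,1)}\le\pi^U$ by (P1). So
$\mu_U(1\prec0)\ge q/(1+q)$. In case of equality, Lemma \ref{flux} applies with
$p_1=0$ and gives $U=(0,1)$. Thus $\theta$ is the point mass at $(0,1)$.

For Corollary \ref{cor3}, take a measure on $\Sym$ which is stationary under
the sorting of positions. By Corollary \ref{cor2} it induces the Mallows order.
Its inversion counts are therefore finite, and the permutation is admissible
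\cite[Proposition 4.1]{GO2}. The flow multiplies it by a permutation which
preserves finite blocks, so the balance is conserved \cite[Proposition
2.3]{GO2}. Conditionally on the balance $b$, the measure is still stationary
and again induces the Mallows order. The order and the balance determine the
permutation, so the conditional law is $\Q^{(b)}$. Conversely, each $\Q^{(b)}$
is reversible. The statement for values follows because inversion permutes the
measures $\Q^{(b)}$ \cite[Corollary 3.4]{GO2}.

\subsection{The remaining values of $q$.}
For $q>1$, reversing the order and rescaling time turns the process into the
one with parameter $1/q$. So Theorem \ref{main} describes the stationary
measures in this case too.

For $q=1$ the family collapses to a point: the only stationary measure is the
exchangeable order. Indeed, the process then has the law of random stirring, in
which each bond swaps its letters at rate $1$. For a stationary $\mu$,
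$$
\mu(x_1\prec\dots\prec x_k)=\mathbb E\,\mu\bigl(X_1(t)\prec\dots\prec X_k(t)\bigr),
$$
where the $X_i$ are the stirring walks started at the $x_i$. Any two of these
walks spend an infinite total time at adjacent sites. Given all the
trajectories with these two left unlabelled, the parity of the number of their
mutual swaps is asymptotically uniform. Hence the left side is symmetric in
$x_1,\dots,x_k$, and equals $1/k!$. The stationary measures on $\Ord$ are thus
known for every $q\ge0$.

\end{document}
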